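\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,epigraph}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{revisited}{Example 1 (revisited)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\closeitem}{\hfill$\blacklozenge$}

\begin{document}
\title{Counting Disciples:\\ A Short Proof of Stability under the Recombinator Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the characterisation of stable states under the recombinator dynamics of Arigapudi, Edhan, Heller and Hellman. An explicitly weighted count of the carriers of a rare trait moves monotonically, whichever other traits they hold. This yields the sufficient conditions for stability, with exponential convergence, and both external necessary conditions. The remaining necessary condition, negative semi-definiteness of the $r$-Jacobian, is false as stated: one game with four types refutes it for every recombination rate. We prove a spectral replacement whose strict form, together with strict external stability, is also sufficient.
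\end{abstract}

\section{Introduction}
\epigraph{Raise up many disciples.}{\textit{Ethics of the Fathers, Chapter 1}}

A basic question about a model of imitation is which population states withstand small shocks. Under the replicator dynamics, part of the answer is easy. A rare type is always copied whole, so its payoff determines whether it spreads.

\citet{AEHH}, henceforth AEHH, study a richer process, the \emph{recombinator dynamics}. A type is a tuple of traits, and with probability $r$ a newcomer takes each trait from a separately drawn mentor. A rare trait therefore keeps changing its \emph{partners}, the traits that accompany it, and its payoff changes with them. The main results of AEHH (their Theorems 1 and 2) describe stability by three conditions:
\begin{enumerate}
\item \emph{internal stability}: a matrix called the $r$-Jacobian is negative definite on perturbations among the incumbent types;
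\item \emph{external stability against traits}: each absent trait, given its long-run distribution of partners, earns less than the population average;
\item \emph{external stability against types}: the payoff of each absent type, multiplied by $1-r$, is less than the population average.
\end{enumerate}
Their Theorem 2 states that these conditions imply asymptotic stability. Their Theorem 1 states that Lyapunov stability implies the weak versions.

Our starting point is that the partners need not be followed over time. We weight each carrier of a rare trait by the number of disciples that she and her line of exact copies will attract. Under the two external conditions, the weighted number of carriers falls at once, for every distribution of partners. Adding a sum of squares for the incumbents gives a Lyapunov function and proves sufficiency. A small change in the weights proves that a trait earning more than the average invades.

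In this way we obtain all of AEHH's Theorem 2, and parts 2 and 3 of their Theorem 1, with no additional hypotheses. Part 1 of their Theorem 1 cannot be proved, because it is false (Example \ref{ex:spiral}). We replace it by a condition on eigenvalues, and we recover the original assertion when the $r$-Jacobian is symmetric on the tangent space.

Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:model} recalls the model. Section \ref{sec:stationary} defines the quantities that enter the three conditions. Section \ref{sec:stable} contains the theorems and their complete proofs, and Section \ref{sec:end} concludes.

\section{Related Literature}\label{sec:lit}

The model and the three conditions are due to AEHH. Their proof of sufficiency linearises the dynamics and separates types with one absent trait from types with several. The latter are treated as a forcing term, by means of a perturbation theorem for differential equations. For the former, AEHH derive an auxiliary nonlinear system, the partner dynamics, and argue that it converges globally. Proposition \ref{prop:count} below replaces all of these steps for the absent types by one exact identity. We keep two of their ideas: reducing the partner equation to a monotone scalar equation, and the one-line argument for the necessity of the condition on types. No result of AEHH is assumed.

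The same authors develop the model in a later paper \citep{AEHH26}, of which only the abstract was available to us. Our numbering, comparisons and correction refer to the arXiv text, and we make no claim about the statements or proofs of the later paper.

Our tools have a long history. In population genetics, invasion under recombination is usually decided by the leading eigenvalue of a non-negative matrix \citep{EF,Liberman}. The partner equation has the form of the equilibrium equation in the selection--mutation model of \citet{Kingman}. Our weights are reproductive values in the sense of \citet{Fisher}. In epidemiology, \citet{SvdD} build linear Lyapunov functions from Perron eigenvectors, and the number $R(1)$ below is a reproduction number in the sense of \citet{DHM}. Here the weights can be written down, so we need neither Perron--Frobenius theory nor the spectrum of the Jacobian on the whole simplex. The sum of squares comes from the metric of \citet{Shah}. Adding a term that is linear in the unused strategies to a Lyapunov function is a device of \citet{Sandholm}.

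For the replicator dynamics, it has been known since \citet{TJ} and \citet{Zeeman} that an asymptotically stable state need not be evolutionarily stable. Example \ref{ex:spiral} exhibits the same phenomenon for all $r$ simultaneously.

\section{Model}\label{sec:model}
\subsection{Basic Setup}

Let $D$ be a finite set of at least two dimensions, and let $A_d$ be the finite set of traits in dimension $d$. The set of types is $A=\prod_{d\in D}A_d$. We write a type as $(a_d,b)$, where $b\in A_{-d}=\prod_{d'\ne d}A_{d'}$ is the partner of $a_d$. For a distribution $p$ on $A$, the marginal probability of $a_d$ is $p(a_d)=\sum_b p(a_d,b)$.

Payoffs are given by $u:A^2\to(0,\infty)$. For a state $x$ in the simplex $\Delta(A)$, put
\[
u_x(a)=\sum_{a'}u(a,a')x(a'),\qquad u_x=\sum_a x(a)u_x(a),\qquad v_x(a)=\frac{u_x(a)}{u_x}.
\]
Mentors are drawn from the distribution $p_x(a)=x(a)v_x(a)$.

\subsection{Recombinator Dynamics}

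For a recombination rate $r\in[0,1]$, the dynamics are $\dot x=F(x)$, where
\begin{equation}\label{eq:dyn}
F(x)(a)=(1-r)\,p_x(a)+r\prod_{d\in D}p_x(a_d)-x(a).
\end{equation}
The field $F$ is rational and has no pole on $\Delta(A)$, so it is smooth and Lipschitz there. Since $x+F(x)\in\Delta(A)$ for every state $x$, trajectories $x^t$ stay in $\Delta(A)$ for all $t\ge0$.

\begin{example}\label{ex:spiral}
Let $A=\{-1,1\}^2$ and
\[
u(a,a')=10+a_1(a_1'-2a_2')+a_2(2a_1'-2a_2')-a_1a_2a_1'a_2'.
\]
All payoffs are at least $2$. In the uniform state every type earns $10$. Mentors are then uniformly distributed, and $F$ vanishes for every $r$. \closeitem
\end{example}

\subsection{Stability and Convergence}

Neighbourhoods are taken relative to $\Delta(A)$.

\begin{definition}
A state $x^*$ is \emph{stationary} if $F(x^*)=0$. It is \emph{Lyapunov stable} if, for each neighbourhood $N$ of $x^*$, all trajectories starting close enough to $x^*$ stay in $N$. It is \emph{asymptotically stable} if, in addition, all trajectories starting close enough to $x^*$ converge to it.
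\end{definition}

A Lyapunov stable state is stationary, since its own trajectory stays in each of its neighbourhoods. We use the following textbook result only for the corrected internal necessary condition.

\begin{fact}[{\citealp[Theorem 4.7]{Khalil}}]\label{fact:lin}
Let $f$ be a $C^1$ vector field on an open subset of $\R^n$, with $f(0)=0$. If $Df(0)$ has an eigenvalue with positive real part, then $0$ is not Lyapunov stable.
\end{fact}

\section{Stationary States and Invading Traits}\label{sec:stationary}

Fix a stationary state $x^*$. Let $S$ be its support, and let $S_d$ and $S_{-d}$ be the supports of its marginals on $A_d$ and $A_{-d}$. Types outside $S$ and traits outside $S_d$ are called \emph{absent}.

Summing \eqref{eq:dyn} over partners gives $\dot x(a_d)=p_x(a_d)-x(a_d)$. Hence
\begin{equation}\label{eq:marg}
p_{x^*}(a_d)=x^*(a_d)\quad\text{for every trait }a_d .
\end{equation}
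Stationarity now gives $x^*(a)\ge r\prod_d x^*(a_d)$. So if $r>0$, then $S=\prod_dS_d$; that is, \emph{every absent type carries an absent trait}. For every $r\in[0,1]$ it follows that $x+F(x)\in\Delta(S)$ whenever $x\in\Delta(S)$. Thus the face $\Delta(S)$ is forward invariant.

\subsection{The $r$-Jacobian}

Identify $\R^S$ with the vectors in $\R^A$ that vanish off $S$, and let $T=\{w\in\R^S:\sum_aw(a)=0\}$. The \emph{$r$-payoff} of a type with $x(a)>0$ is $z_x^r(a)=1+F(x)(a)/x(a)$. The \emph{$r$-Jacobian} $J$ is the matrix of the derivatives $\partial z^r_x(a)/\partial x(a')$ at $x^*$, for $a,a'\in S$.

Since $F(x)(a)=x(a)(z^r_x(a)-1)$ and $z^r_{x^*}=1$ on $S$, we have, for small $w\in T$,
\begin{equation}\label{eq:face}
F(x^*+w)=Kw+O(\|w\|^2),\qquad\text{where }(Kw)(a)=x^*(a)\,(Jw)(a).
\end{equation}
On $\Delta(S)$ the field $F$ takes values in $T$, so $K$ maps $T$ into itself. We always regard $K$ as an operator on $T$.

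\subsection{The Payoff of an Invading Trait}

Let $r>0$, and fix an absent trait $a_d$. For $b\in A_{-d}$, write
\[
q_x(b)=\prod_{d'\ne d}p_x(b_{d'}),\qquad q(b)=q_{x^*}(b),\qquad v(b)=v_{x^*}(a_d,b).
\]
By \eqref{eq:marg}, $q(b)=\prod_{d'\ne d}x^*(b_{d'})$, so $q$ is a distribution with support $S_{-d}$. A dot denotes the usual scalar product.

\begin{definition}[AEHH]
The \emph{stable partner distribution} of $a_d$ is the solution $\eta\in\Delta(S_{-d})$ of
\begin{equation}\label{eq:eta}
\eta(b)=(1-r)\frac{\eta(b)v(b)}{\eta\cdot v}+r\,q(b),\qquad b\in S_{-d}.
\end{equation}
The \emph{payoff of the invading trait} is $u^r_{x^*}(a_d)=\sum_b\eta(b)\,u_{x^*}(a_d,b)$.
\end{definition}

For $\mu>\mu_0=(1-r)\max_{b\in S_{-d}}v(b)$, let
\[
R(\mu)=r\sum_{b\in S_{-d}}\frac{q(b)\,v(b)}{\mu-(1-r)v(b)} .
\]
This function decreases strictly and continuously from $\infty$ to $0$. Let $\lambda$ be the unique solution of $R(\lambda)=1$.

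\begin{proposition}\label{prop:eta}
Equation \eqref{eq:eta} has exactly one solution in $\Delta(S_{-d})$, and $u^r_{x^*}(a_d)/u_{x^*}=\lambda$.
\end{proposition}

\begin{proof}
Let $\eta$ be a solution, and put $\mu=\eta\cdot v>0$. Then \eqref{eq:eta} reads
\begin{equation}\label{eq:eta2}
\eta(b)\bigl(\mu-(1-r)v(b)\bigr)=r\mu\,q(b),\qquad b\in S_{-d}.
\end{equation}
The right-hand side is positive, so $\mu>\mu_0$. Solving for $\eta$ and taking the scalar product with $v$ gives $\mu=\mu R(\mu)$. Hence $\mu=\lambda$, which determines $\eta$ and the payoff.

Conversely, \eqref{eq:eta2} with $\mu=\lambda$ defines a positive vector $\eta$ with $\eta\cdot v=\lambda R(\lambda)=\lambda$. This vector satisfies \eqref{eq:eta}, and summing \eqref{eq:eta} over $b$ shows that it has mass one.
\end{proof}

AEHH define the partner distribution only for $r>0$, and we omit the conditions on traits when $r=0$. Nothing is lost. For any choice of partners, the payoff of an absent trait is an average of payoffs of absent types, so at $r=0$ these conditions follow from the conditions on types.

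\section{Characterisation of Stable States}\label{sec:stable}
\subsection{Counting the Carriers of a Trait}

We keep $r>0$, the absent trait $a_d$ and the notation above. A \emph{weighted count} of $a_d$ is a function $L(x)=\sum_{b\in A_{-d}}c(b)\,x(a_d,b)$ with non-negative weights $c(b)$, not all zero.

\begin{proposition}\label{prop:count}\leavevmode
\begin{enumerate}
\item If $\lambda>1$, there are a weighted count $L$ and $\delta>0$ such that $\dot L\ge\delta L$ near $x^*$.
\item If $\lambda<1$ and $(1-r)v(b)<1$ for all $b\in A_{-d}$, there are a weighted count $L$ with all weights positive and $\delta>0$ such that $\dot L\le-\delta L$ near $x^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the carriers of $a_d$, Equation \eqref{eq:dyn} reads
\[
\dot x(a_d,b)=\bigl((1-r)v_x(a_d,b)-1\bigr)x(a_d,b)+r\,q_x(b)\sum_{b'}v_x(a_d,b')\,x(a_d,b').
\]
Multiplying by $c(b)$ and summing gives the exact identity
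\begin{equation}\label{eq:key}
\dot L=\sum_b g_x(b)\,x(a_d,b),\qquad
g_x(b)=v_x(a_d,b)\bigl[(1-r)c(b)+r\,q_x\cdot c\bigr]-c(b).
\end{equation}
Each coefficient $g_x(b)$ is continuous in $x$.
\begin{enumerate}
\item Take $c(b)=v(b)/\bigl(\lambda-(1-r)v(b)\bigr)>0$ on $S_{-d}$, and $c(b)=0$ elsewhere. Then $r\,q\cdot c=R(\lambda)=1$, so $g_{x^*}(b)=(\lambda-1)c(b)>0$ on $S_{-d}$. Off $S_{-d}$ we have $g_x(b)\ge0$ at every state. Hence $g_x\ge\frac12(\lambda-1)c$ near $x^*$.
\item Take $c(b)=v(b)/\bigl(1-(1-r)v(b)\bigr)>0$ for all $b$. Then $r\,q\cdot c=R(1)<R(\lambda)=1$, so $g_{x^*}(b)=\bigl(R(1)-1\bigr)v(b)<0$ for all $b$. Hence $g_x\le-\delta c$ near $x^*$, for some $\delta>0$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The weight in part 2 is $c=v+(1-r)v^2+(1-r)^2v^3+\cdots$. During her life a carrier passes the trait to $v$ disciples on average. A share $1-r$ of them copy her whole type and do the same, so $c$ counts the disciples of the whole line. The other share $r$ start new lines, with partners drawn from $q$. Thus $R(1)=r\,q\cdot c$ is the mean number of new lines produced by one new line. \closeitem
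\end{remark}

\subsection{Main Results}

Theorem \ref{thm:nec} is AEHH's Theorem 1 with its first part corrected. Theorem \ref{thm:suf} is their Theorem 2 with a rate of convergence added.

\begin{theorem}\label{thm:nec}
Let $r\in[0,1]$, and let $x^*$ be Lyapunov stable. Then:
\begin{enumerate}
\item No eigenvalue of $K$ has positive real part. If the bilinear form $w^\intercal Jw'$ is symmetric on $T$, then $w^\intercal Jw\le0$ for all $w\in T$.
\item Every absent trait $a_d$ satisfies $u^r_{x^*}(a_d)\le u_{x^*}$.
\item Every absent type $a$ satisfies $(1-r)u_{x^*}(a)\le u_{x^*}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:suf}
Let $r\in[0,1]$, and let $x^*$ be a stationary state such that:
\begin{enumerate}
\item $w^\intercal Jw<0$ for all non-zero $w\in T$;
\item every absent trait $a_d$ satisfies $u^r_{x^*}(a_d)<u_{x^*}$;
\item every absent type $a$ satisfies $(1-r)u_{x^*}(a)<u_{x^*}$.
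\end{enumerate}
Then $x^*$ is asymptotically stable, and nearby trajectories converge to it exponentially fast.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Suppose that part 2 or part 3 fails. Then some non-zero linear function $L$ with non-negative coefficients satisfies $\dot L\ge\delta L$ on a neighbourhood $N$ of $x^*$, with $\delta>0$. For part 2 this follows from Propositions \ref{prop:eta} and \ref{prop:count}(1). For part 3 take $L(x)=x(a)$, since \eqref{eq:dyn} gives $\dot x(a)\ge\bigl((1-r)v_x(a)-1\bigr)x(a)$.

There are states $x^0$ arbitrarily close to $x^*$ with $L(x^0)>0$. As long as the trajectory from such a state stays in $N$, we have $L(x^t)\ge e^{\delta t}L(x^0)$. Since $L$ is bounded on $\Delta(A)$, the trajectory leaves $N$. This contradicts Lyapunov stability.

For part 1, note that $x^*$ is Lyapunov stable within the invariant face $\Delta(S)$ and lies in its relative interior. The claim about eigenvalues follows from \eqref{eq:face} and Fact \ref{fact:lin}. The inner product $\langle w,w'\rangle=\sum_{a\in S}w(a)w'(a)/x^*(a)$ satisfies $\langle w,Kw'\rangle=w^\intercal Jw'$. In the symmetric case $K$ is therefore self-adjoint with non-positive eigenvalues, which gives $w^\intercal Jw\le0$.
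\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
\emph{Absent types.} There is a linear function $L$, with positive coefficients off $S$ and zero coefficients on $S$, such that $\dot L\le-\delta L$ near $x^*$ for some $\delta>0$. If $r>0$, add up the counts of Proposition \ref{prop:count}(2) over all absent traits. They exist by conditions 2 and 3, and every absent type appears in at least one of them. If $r=0$, take $L(x)=\sum_{a\notin S}x(a)$ and use condition 3.

\emph{Incumbents.} Let $P:\R^A\to\R^S$ be the linear projection
\[
Px=x|_S+\Bigl(\sum_{a\notin S}x(a)\Bigr)x^*.
\]
For a state $x$ we have $Px\in\Delta(S)$ and $\|x-Px\|=O(L)$. Put $w=Px-x^*\in T$. Since $F$ is Lipschitz and $P$ fixes $F(Px)\in T$, Equation \eqref{eq:face} gives
\[
\dot w=PF(x)=F(Px)+O(L)=Kw+O(\|w\|^2+L).
\]
Let $Q(w)=\frac12\sum_{a\in S}w(a)^2/x^*(a)$. Then $\nabla Q(w)\cdot Kw=w^\intercal Jw$. By condition 1, after decreasing $\delta$ if necessary,
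\begin{equation}\label{eq:Q}
\nabla Q(w)\cdot Kw\le-\delta\,Q(w)\qquad\text{for all }w\in T.
\end{equation}

\emph{The Lyapunov function.} The function $V=Q(w)+L$ is continuous and non-negative on $\Delta(A)$, and it vanishes only at $x^*$. As $\|w\|^2+L=O(V)$, near $x^*$ we have
\[
\dot V\le-\delta V+O(\|w\|\,V)\le-\tfrac{\delta}{2}V .
\]
By compactness, the sets $\{V\le s\}$ with $s>0$ form a neighbourhood basis at $x^*$. For small $s$ they are forward invariant, and on them $V(x^t)\le e^{-\delta t/2}V(x^0)$. Since $\|x-x^*\|\le\|w\|+O(L)=O(\sqrt V)$, the theorem follows.
\end{proof}

The same proof shows that the strict form of the corrected necessary condition suffices. Stability is therefore decided except in borderline cases of equality.

\begin{corollary}\label{cor:spectral}
Theorem \ref{thm:suf} remains true if condition 1 is replaced by the requirement that all eigenvalues of $K$ have negative real part.
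\end{corollary}

\begin{proof}
Condition 1 was used only to find a positive definite quadratic form on $T$ satisfying \eqref{eq:Q}. Take instead $Q(w)=\int_0^\infty\|e^{tK}w\|^2\,dt$, for which $\nabla Q(w)\cdot Kw=-\|w\|^2$.
\end{proof}

\subsection{Negative Semi-Definiteness Is Not Necessary}

Part 1 of AEHH's Theorem 1 asserts that $w^\intercal Jw\le0$ on $T$ at every Lyapunov stable state, without any symmetry assumption. Our example refutes this for every $r\in[0,1]$.

\begin{revisited}
Write a state as $x(a)=\frac14(1+m_1a_1+m_2a_2+m_3a_1a_2)$, so that the uniform state $x^*$ corresponds to $m=0$. Then
\[
u_x(a)=10+(m_1-2m_2)a_1+(2m_1-2m_2)a_2-m_3a_1a_2,
\]
and $u_x=10+O(\|m\|^2)$. Up to $O(\|m\|^2)$, it follows that
\[
4p_x(a)=1+\Bigl(m_1+\frac{m_1-2m_2}{10}\Bigr)a_1+\Bigl(m_2+\frac{2m_1-2m_2}{10}\Bigr)a_2+\frac{9m_3}{10}\,a_1a_2 .
\]
To the same order, $4p_x(a_1)p_x(a_2)$ is this expression without its last term. So \eqref{eq:dyn} becomes
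\[
\dot m=\frac1{10}\begin{pmatrix}1&-2&0\\2&-2&0\\0&0&-(1+9r)\end{pmatrix}m+O(\|m\|^2).
\]
The linear part represents $K$ in the basis $a_1,a_2,a_1a_2$ of $T$. Its eigenvalues are $(-1\pm i\sqrt7)/20$ and $-(1+9r)/10$. No type or trait is absent, so $x^*$ is asymptotically stable by Corollary \ref{cor:spectral}. However, $J=4K$ on $T$, and the vector $w(a)=a_1$ gives
\[
w^\intercal Jw=4\sum_{a\in A}a_1\,\frac{a_1+2a_2}{10}=\frac85>0 .
\]
A population displaced in the direction $w$ first moves away from $x^*$ and then spirals back. AEHH's argument infers instability from the initial movement, and that is the step which fails. \closeitem
\end{revisited}

\section{Conclusion}\label{sec:end}

External stability under the recombinator dynamics rests on the identity \eqref{eq:key}. With suitable weights, all of its coefficients have the same sign near a stationary state, and the current partners of an invading trait no longer matter. The weights also give a direct test: when the strict condition on types holds, the strict condition on a trait is equivalent to $R(1)<1$, which can be checked without solving for the partner distribution. For internal stability, negative definiteness of the $r$-Jacobian is a convenient sufficient condition, but the dividing line is set by the eigenvalues of $K$.

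We have not treated the generalised dynamics in Section 6 of AEHH. Our weights are explicit because a recombining newcomer draws the partners of a trait independently of the mentor who supplied that trait. It would be natural to try the same weights for other learning rules with this property.

\end{document}
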